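\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem*{lem*}{Lemma}
\newenvironment{demo}[1]{\par\smallskip\noindent{\bf #1.}}{\par\smallskip}
\let\on=\operatorname
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ph}{\varphi}
\newcommand{\Lh}{L^{\mathrm{hor}}}

\begin{document}
\title[Time shifts and vanishing distance]
{Time shifts and vanishing geodesic distance for submanifolds
and diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $L^2$-distance between isotopic submanifolds, or between isotopic
diffeomorphisms, is zero by two theorems of Michor and Mumford.
We give short proofs of both. The time variable of a path is shifted by
a function $a$ of the point, and the speed which the metric measures
becomes $O(1/|da|)$. No smoothing is needed, and the simplicity of the
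diffeomorphism group is not used.
\end{abstract}

\maketitle

\section{Introduction}\label{nmb:1}

In \cite{MM05} Michor and Mumford proved that the geodesic distance of the
$L^2$-metric is zero on each component of $\on{Imm}(M,N)/\on{Diff}(M)$,
where $M$ is compact and $(N,g)$ is any Riemannian manifold of larger
dimension. They proved the same for the right invariant $L^2$-metric on
the identity component $\on{Diff}_0(N)$ of the group of compactly supported
diffeomorphisms. Here we prove both theorems, in the same generality, by
the substitution
$$ t\longmapsto t+a(x). $$
After this substitution each point $x$ is still in motion for only one
unit of time, but the relevant speed is at most a constant times $1/|da|$.

For submanifolds the known proof is the zigzag construction of
\cite{MM06},~3.10 and \cite{MM05},~3.2; see also \cite{H},~6.2 and
\cite{SWW},~2.1. One reparametrizes time by a piecewise defined function,
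computes the normal velocity and the volume form, estimates the length slab
by slab between the levels of an adapted Morse function, and finally
smooths the path. The idea of wrinkling a horizontal path along the levels
of a Morse function is due to Michor and Mumford, and we keep it. For a
time shift, however, the whole computation is replaced by two pointwise
consequences of the chain rule: the normal speed is $O(1/|da|)$, and the
volume swept out does not change. This is done in section \ref{nmb:3}.
The estimate does not use horizontality, so it also gives short paths which
stay embedded.

For diffeomorphisms, \cite{MM05},~5.2 finds one nontrivial element at
distance zero from the identity by a mollified compression wave, and then
applies the deep theorem that $\on{Diff}_0(N)$ is simple \cite{E},
\cite{T}. The extensions to fractional Sobolev metrics in \cite{BBHM13} and
\cite{JM} also use simplicity. So does the shortest earlier argument known
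to us, that of Bauer, Harms and Preston \cite{BHP}, which avoids
prescribing the end point of the wave by means of displacement energy and a
commutator argument of Eliashberg and Polterovich \cite{EP}. A remark in
\cite{MM05} suggests that simplicity may be dispensable, and for $N=\R$
there is a direct construction by mollified waves in \cite{BBHM12},~3.2.
In section \ref{nmb:4} we also use a compression wave, but we write down
its \emph{inverse}. This is a time shift, and its velocity can be read off.
In place of simplicity we use that a real function with derivative zero is
constant.

Apart from calculus, flows and partitions of unity, we need only that a
compact manifold carries a smooth function with finitely many critical
points, for instance a Morse function, and, for embeddings, the existence
of tubular neighborhoods; see \cite{Hi}.

\section{Paths of immersions}\label{nmb:2}

\subsection{Conventions}\label{nmb:2.1}
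All manifolds and mappings are smooth, and manifolds have no boundary.
Let $(N,g)$ be a Riemannian manifold of dimension $n$, not necessarily
complete, and write $\|\cdot\|$ for the norms defined by $g$. Let $M$ be
compact of dimension $m$, where $1\le m<n$. The spaces of immersed and of
embedded submanifolds of type $M$ are
$$ B_i=\on{Imm}(M,N)/\on{Diff}(M),\qquad
   B_e=\on{Emb}(M,N)/\on{Diff}(M), $$
and $\pi$ denotes either projection.

A \emph{path of immersions} is a mapping $f:I\times M\to N$, with $I$ an
interval, such that each $f(t)=f(t,\cdot)$ is an immersion. We write
$f_t=\p_tf$, and $Tf$ for the derivative along $M$. The velocity splits as
$f_t=Tf.f_t^\top+f_t^\bot$, where $f_t^\top$ is a time dependent vector
field on $M$ and $f_t^\bot$ is orthogonal to the image of $Tf$. The path is
\emph{horizontal} if $f_t^\top=0$.

Throughout, $\chi:\R\to[0,1]$ is a fixed smooth nondecreasing function with
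$\chi(t)=0$ for $t\le0$ and $\chi(t)=1$ for $t\ge1$.

We include the proof of the following standard fact (\cite{MM05},~2.5).

\begin{prop}\label{nmb:2.2}
For each path of immersions $f:[0,1]\times M\to N$ there is a horizontal
path which starts at $f(0)$ and has the same projection to $B_i$.
\end{prop}

\begin{demo}{Proof}
Let $\ph$ be the flow of $-f_t^\top$ with $\ph(0)=\on{Id}$; it exists on
$[0,1]$ since $M$ is compact. The path $f(t,\ph(t,x))$ has velocity
$(f_t-Tf.f_t^\top)\circ\ph=f_t^\bot\circ\ph$.
\qed\end{demo}

\section{The $L^2$-distance on spaces of submanifolds}\label{nmb:3}

\subsection{Horizontal length}\label{nmb:3.1}
The $L^2$-metric on $\on{Imm}(M,N)$ is
$G^0_f(h,k)=\int_Mg(h,k)\on{vol}(f^*g)$. For a path $f$ on a compact
interval $I$, the length of its projection to $B_i$ is
$$ \Lh(f)=\int_I\Bigl(\int_M\|f_t^\bot\|^2\on{vol}(f^*g)\Bigr)^{1/2}dt. $$
It is unchanged by monotone reparametrizations of time and by the action of
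$\on{Diff}(M)$. The geodesic distance of two points of $B_i$, or of $B_e$,
is the infimum of $\Lh$ over all paths of immersions, or of embeddings,
whose projections join them. It satisfies the triangle inequality, since
paths can be concatenated smoothly after reparametrizing time by $\chi$.
By the Cauchy--Schwarz inequality,
\begin{equation}
\Lh(f)^2\le|I|\int_I\int_M\|f_t^\bot\|^2\on{vol}(f^*g)\,dt.
\tag{1}\end{equation}

\subsection{Time shifts}\label{nmb:3.2}
Let $f:\R\times M\to N$ be a path of immersions with $f_t=0$ for
$t\notin[0,1]$. Its \emph{shifts} are the mappings
$$ f^a(t,x)=f(t+a(x),x),\qquad -1\le t\le2, $$
where $a:M\to[-1,1]$ is smooth. Each of them starts at $f(0)$ and ends at
$f(1)$.

\begin{lem*}
If all shifts of $f$ are paths of immersions, then $\inf_a\Lh(f^a)=0$.
\end{lem*}

\begin{demo}{Proof}
Fix a Riemannian metric on $M$, with norm $|\cdot|$ and volume density
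$\mu$. By compactness there is a constant $C$ with $\|f_t\|\le C$ and
$\|Tf.X\|\le C|X|$ everywhere. Put $h=f^a$. The chain rule gives
\begin{equation}
h_t=f_t,\qquad Th.X=Tf.X+da(X)\,h_t,
\tag{1}\end{equation}
where the derivatives of $h$ are taken at $(t,x)$ and those of $f$ at
$(t+a(x),x)$.

Project the second equation orthogonally to the normal space of $h(t)$ at
$x$. The left side goes to $0$, so $|da(X)|\,\|h_t^\bot\|\le\|Tf.X\|\le
C|X|$ for all $X$. Since also $\|h_t^\bot\|\le C$, we get
\begin{equation}
\|h_t^\bot\|\le\frac{2C}{1+|da|}.
\tag{2}\end{equation}
Next let $e_1,\dots,e_m$ be an orthonormal basis of $T_xM$. The volume of a
parallelepiped is height times base, and the terms with $da$ in \thetag{1}
drop out of a wedge product with $h_t$. Thus
\begin{equation}
\begin{aligned}
\|h_t^\bot\|\on{vol}(h^*g)
&=\|h_t\wedge Th.e_1\wedge\dots\wedge Th.e_m\|\,\mu\\
&=\|f_t\wedge Tf.e_1\wedge\dots\wedge Tf.e_m\|\,\mu\le C^{m+1}\mu.
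\end{aligned}
\tag{3}\end{equation}
Multiply \thetag{2} and \thetag{3} and integrate, first in $t$. For fixed
$x$ the velocity $h_t$ vanishes outside a time interval of length $1$, so
\ref{nmb:3.1}.\thetag{1} gives
\begin{equation}
\Lh(f^a)^2\le6\,C^{m+2}J(a),\qquad J(a):=\int_M\frac{\mu}{1+|da|}.
\tag{4}\end{equation}

It remains to make $J(a)$ small. Let $\alpha:M\to\R$ have finitely many
critical points, take $a=\sin(k\alpha+\theta)$, and average over the phase
$\theta$. By Fubini's theorem, periodicity in $\theta$, and dominated
convergence,
$$ \int_0^{2\pi}J(\sin(k\alpha+\theta))\,d\theta
=\int_M\int_0^{2\pi}\frac{d\theta}{1+k\,|\cos\theta|\,|d\alpha|}\;\mu
\longrightarrow0\qquad(k\to\infty). $$
Hence $\inf_aJ(a)=0$.
\qed\end{demo}

\begin{thm}\label{nmb:3.3}
Let $f_0,f_1\in\on{Imm}(M,N)$ be joined by a path of immersions. Then there
are paths of immersions from $f_0$ to a reparametrization of $f_1$ with
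arbitrarily small $\Lh$. So geodesic distance vanishes on each component of
$B_i$.
\end{thm}

This is \cite{MM05},~3.2, where the necessary assumption that some path
exists is left implicit.

\begin{demo}{Proof}
Make the given path horizontal by \ref{nmb:2.2}, replace $t$ by $\chi(t)$,
and call the result $f$. Since $f_t$ is orthogonal to $Tf.X$, equation
\ref{nmb:3.2}.\thetag{1} shows that $\|Tf^a.X\|\ge\|Tf.X\|$. So all shifts
of $f$ are paths of immersions, and lemma \ref{nmb:3.2} applies.
\qed\end{demo}

The shifts of a horizontal path may have self-intersections. To stay among
embeddings we apply the lemma to a different path.

\begin{thm}\label{nmb:3.4}
Geodesic distance vanishes on each component of $B_e$.
\end{thm}

\begin{demo}{Proof}
Let $f$ be a path of embeddings and fix $t_0$. A tubular neighborhood of
$f(t_0)$ is an open set $V\subset N$ with the structure of a vector bundle
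$p:V\to M$ whose zero section is $f(t_0)$. For $t$ near $t_0$ the embedding
$f(t)$ has values in $V$, and $p\circ f(t)$ is a diffeomorphism, being
$C^1$-close to $\on{Id}_M$. Then $\nu=f(t)\circ(p\circ f(t))^{-1}$ is a
section of $V$. All shifts of the path $(s,x)\mapsto\chi(s)\nu(x)$ consist
of sections, hence of embeddings. By lemma \ref{nmb:3.2} the distance in
$B_e$ from $\pi(f(t_0))$ to $\pi(\nu)=\pi(f(t))$ is zero. By the triangle
inequality the distance from $\pi(f(0))$ to $\pi(f(t))$ is therefore
locally constant in $t$, and so it is zero.
\qed\end{demo}

\section{The $L^2$-distance on groups of diffeomorphisms}\label{nmb:4}

\subsection{The right invariant metric}\label{nmb:4.1}
Now $(N,g)$ may have any dimension $n\ge1$. A \emph{path of
diffeomorphisms} is a mapping $\ph:I\times N\to N$, with $I$ a compact
interval, such that the $\ph(t)$ are diffeomorphisms equal to the identity
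outside one compact set. The group $\on{Diff}_0(N)$ consists of the end
points of paths which start at $\on{Id}$. The length of a path for the
right invariant $L^2$-metric is
$$ L(\ph)=\int_I\Bigl(\int_N\|u\|^2\on{vol}(g)\Bigr)^{1/2}dt,
\qquad u=\ph_t\circ\ph^{-1}. $$
Let $\delta(\sigma)$ be the infimum of the lengths of the paths from
$\on{Id}$ to $\sigma\in\on{Diff}_0(N)$. Right translation of a path does
not change $u$. So the geodesic distance from $\tau$ to $\sigma$ is
$\delta(\sigma\circ\tau^{-1})$, and
\begin{equation}
\delta(\sigma^{-1})=\delta(\sigma),\qquad
\delta(\sigma\circ\tau)\le\delta(\sigma)+\delta(\tau).
\tag{1}\end{equation}

\begin{thm}\label{nmb:4.2}
We have $\delta=0$ on $\on{Diff}_0(N)$. So any two elements of this group
have geodesic distance zero.
\end{thm}

This is \cite{MM05},~5.2. The diffeomorphisms in step \thetag{1} below are
of the kind used there and in \cite{JM}. Step \thetag{2} is a first order
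version of the fragmentation lemma, for which see \cite{B}.

\begin{demo}{Proof}
We use charts of $N$ whose image is all of $\R^n$. Compactly supported
diffeomorphisms of a chart are extended to $N$ by the identity.

\smallskip\noindent\thetag{1}
{\it In a chart, let $e$ be one of the vectors $\pm e_1,\dots,\pm e_n$, and
let $b\in C_c^\infty(\R^n)$ satisfy $b\ge0$ and $db(e)>-1$. Then
$\sigma=\on{Id}+b\,e$ lies in $\on{Diff}_0(N)$ and $\delta(\sigma)=0$.}

After permuting and reflecting coordinates, $e=e_1$. Let $K$ be the support
of $b$, and let $|x^1|\le R$ on $K$. For $k>0$ we shift time by $kx^1$:
$$ \psi(t,x)=x+\chi(t+kx^1)\,b(x)\,e_1,\qquad -kR\le t\le kR+1. $$
This runs from $\on{Id}$ to $\sigma$. With $\chi$ and $\chi'$ evaluated at
$t+kx^1$ we have
$$ \psi_t=\chi'b\,e_1,\qquad T\psi.e_1=D\,e_1,\qquad
   D=1+\chi\,\p_1b+k\chi'b>k\chi'b\ge0. $$
Each $\psi(t)$ changes only the first coordinate, has positive derivative
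$D$ in that coordinate, and is the identity outside $K$. So it is a
diffeomorphism. Consider the inverse path $\ph(t)=\psi(t)^{-1}$.
Differentiating $\psi(t,\ph(t,x))=x$ gives $\psi_t+T\psi.u=0$, that is,
$$ u=-\frac{\chi'b}{D}\,e_1,\qquad\text{where}\quad
   0\le\frac{\chi'b}{D}\le\frac1k. $$
Moreover $u(t,x)=0$ unless $x\in K$ and $0\le t+kx^1\le1$. Using the
Cauchy--Schwarz inequality and integrating first in $t$, we get
$$ \delta(\sigma)^2=\delta(\sigma^{-1})^2\le L(\ph)^2
\le\frac{2kR+1}{k^2}\int_K\|e_1\|^2\on{vol}(g)
\longrightarrow0\qquad(k\to\infty). $$

\smallskip\noindent\thetag{2}
{\it For each compactly supported vector field $X$ on $N$ there is a path
$c(s)$, defined for $s$ near $0$, with $c(0)=\on{Id}$, $\p_s|_0c=X$, and
$\delta(c(s))=0$ for all $s$.}

By a partition of unity, $X$ is a finite sum of fields $b\,e_i$, each
compactly supported in some chart. Write
$b\,e_i=(b+\beta)e_i+\beta(-e_i)$, where $\beta\in C_c^\infty(\R^n)$ and
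$\beta\ge|b|$. Then $X=X_1+\dots+X_r$, where each $X_j$ is, in its chart, a
nonnegative function with compact support times one of the vectors
$\pm e_i$. For small $s$ of either sign, \thetag{1} applies to the mapping
$\on{Id}+sX_j$ formed in that chart. By \ref{nmb:4.1}.\thetag{1} we may
take
$$ c(s)=(\on{Id}+sX_1)\circ\dots\circ(\on{Id}+sX_r). $$

\smallskip\noindent\thetag{3}
{\it The function $\delta$ is constant along each path $\ph$ in
$\on{Diff}_0(N)$.}

Fix $t$, take $c$ from \thetag{2} for $X=\ph_t(t)\circ\ph(t)^{-1}$, and put
$$ \eta(s)=c(s)^{-1}\circ\ph(t+s)\circ\ph(t)^{-1}. $$
Then $\eta(0)=\on{Id}$ and $\p_s|_0\eta=-X+X=0$. The $L^2$-speed of $\eta$
is continuous and vanishes at $s=0$, so the length of $\eta$ between $0$
and $s$ is $o(|s|)$. By \ref{nmb:4.1}.\thetag{1},
$$ \bigl|\delta(\ph(t+s))-\delta(\ph(t))\bigr|
\le\delta\bigl(c(s)\circ\eta(s)\bigr)\le\delta(\eta(s))=o(|s|). $$
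Thus $t\mapsto\delta(\ph(t))$ has derivative zero at every $t$, which
proves \thetag{3}.

Since $\delta(\on{Id})=0$, the theorem follows.
\qed\end{demo}

\end{document}
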